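# Stochastic vertex cover without communication: factor 2 by a short induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each edge of a known graph is realized independently with a known probability. Every vertex sees only its own realized edges and must decide whether to join a vertex cover. Censor-Hillel, Dudeja and Giakkoupis proved that a deterministic rule achieves 3.44 times the expected optimum. They improved this to 3 using a lemma of van den Brand et al. We give a short induction that uses no auxiliary lemma and achieves the factor 2. The bound holds even against the expected maximum matching, where 2 is best possible.

## 1. Introduction

Let $G=(V,E)$ be a graph with labelled vertices and edge probabilities $p_e\in[0,1]$. Its *realization* $G^*$ contains each edge $e$ independently with probability $p_e$. Write $\nu$, $\tau_f$ and $\tau$ for the matching number, the fractional vertex cover number and the vertex cover number. Then $\nu\le\tau_f\le\tau$.

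In the distributed stochastic model of [CDG], all vertices know $G$ and the probabilities, and may preprocess them. Each vertex then learns its own incident edges in $G^*$. Only the communication rounds after this point are counted. An algorithm is an *$\alpha$-approximation* if it always outputs a vertex cover $C$ of $G^*$ and $\mathbb E|C|\le\alpha\,\mathbb E\,\tau(G^*)$.

### Previous results

The main theorem of [CDG], their Theorem 1, states that there is a deterministic 3.44-approximation that uses no communication. We know of two proofs.

* **Factor 3.44** [CDG, §2]. Each edge is assigned to the endpoint with the larger conditional expected value in an optimal fractional cover. The analysis couples the edges with Poisson variables and solves an extremal problem for the Poisson distribution. It uses a bound on the Poisson median and ends with a numerical case analysis.

* **Factor 3** [CDG, §1.1.1]. This is a short count that rests on the construction in Lemma 4.4 of van den Brand et al. [B+]. That construction builds a special vertex ordering and runs a random greedy matching along it. It guarantees that vertex $i$ is matched forward with probability at least $R_i(1-2q_i)$. Here $R_i$ is the probability that $i$ has a later realized neighbour, and $q_i$ is the probability that $i$ is matched backward.

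By a separate argument, [CDG, Theorem 2] obtains a deterministic $(2+\epsilon)$-approximation in $\mathrm{poly}(1/\epsilon)$ rounds.

Assigning edges to endpoints in advance is also a special case of universal stochastic set cover, for which logarithmic ratios are known [G+, GKL]. Adamczyk et al. [AGLW] give a polynomial-time 2-approximation for the vertex cover case. Their benchmark is the best assignment made in advance, so their result gives no bound in terms of $\mathbb E\,\tau(G^*)$.

### What is new

**Theorem 1.** *For every graph $G$ and all probabilities $(p_e)$, there is a deterministic algorithm that uses no communication and outputs a vertex cover $C$ of $G^*$ with*
$$\mathbb E|C|\;\le\;2\,\mathbb E\,\nu(G^*)\;\le\;2\,\mathbb E\,\tau(G^*).$$

This implies the statements of all three vertex cover results of [CDG]: the factor 3.44, the factor 3, and the factor $2+\epsilon$ with communication. To our knowledge, the factor 2 is new.

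Section 2 is the entire proof. It uses only independence and linearity of expectation. The factor-3 proof has to construct one ordering that suits the whole random matching process. We let the ordering depend on the outcome of that process and then average. As a result, the induction can start from any vertex, and no probability has to be estimated.

Section 3 is not needed for Theorem 1. It shows that the same induction handles vertex weights and hypergraphs, and finds an ordering in near-linear time from a single sample.

## 2. Proof of Theorem 1

**The algorithm.** As in [CDG, §1.1.1], fix an ordering $\pi$ of $V$, and let a vertex join the cover if it has a neighbour in $G^*$ that comes later in $\pi$. This needs no communication. The resulting set $C_\pi$ contains the earlier endpoint of every realized edge, so it is a vertex cover. In preprocessing, all vertices choose the lexicographically first $\pi$ that minimizes $\mathbb E|C_\pi|$.

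**The analysis.** Put
$$c(G)=\min_\pi\mathbb E|C_\pi|,\qquad \mu(G)=\mathbb E\,\nu(G^*),$$
where subgraphs inherit their edge probabilities. We prove $c(G)\le2\mu(G)$ by induction on $|V|$. The case $V=\emptyset$ is trivial.

Fix any vertex $v$, and let $r$ be the probability that $v$ has a neighbour in $G^*$. Define a random set $S$ by $S=\{v,u\}$ if $u$ is the neighbour of $v$ in $G^*$ with the smallest label, and $S=\{v\}$ if $v$ has no neighbour. Then $\mathbb E[|S|-1]=r$.

For each fixed set $s$ with $\Pr(S=s)>0$, we have
$$c(G)\;\le\;r+(|s|-1)+c(G-s),\tag{1}$$
$$\mathbb E[\nu(G^*)\mid S=s]\;\ge\;(|s|-1)+\mu(G-s).\tag{2}$$

For (1), place $v$ first, then the other vertex of $s$ if there is one, and then $G-s$ in its optimal order. These three parts contribute $r$, at most $|s|-1$, and $c(G-s)$ to the expected size of the cover. No conditioning is involved here, since $s$ only specifies a fixed ordering.

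For (2), if $|s|=2$, then $s$ is a realized edge that can be added to any matching of $G^*-s$. Moreover, the event $S=s$ depends only on edges at $v$, so conditioning on it does not change the distribution of $G^*-s$.

Now average (1) over $s$, apply the induction hypothesis, and use the average of (2):
$$c(G)\;\le\;2r+\sum_s\Pr(S=s)\,c(G-s)\;\le\;2\Big(r+\sum_s\Pr(S=s)\,\mu(G-s)\Big)\;\le\;2\mu(G).\qquad\blacksquare$$

## 3. Weights, hypergraphs and fast preprocessing

Let $H=(V,E)$ be a hypergraph whose edges are nonempty sets of at most $k$ vertices. Its realization $H^*$ contains each edge $e$ independently with probability $p_e$. Let $w\in\mathbb R_{\ge0}^V$ be vertex weights.

A *fractional cover* is a vector $F\in[0,1]^V$ with $\sum_{u\in e}F_u\ge1$ for every edge $e$. Let $\tau_f(H,w)$ be the minimum of $\sum_u w_uF_u$ over all fractional covers of $H$. For an ordering $\pi$ of $V$, let $C_\pi$ consist of the $\pi$-first vertex of each edge of $H^*$. For graphs, this is the set used in Section 2.

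Write $H-v$ for the hypergraph obtained by deleting $v$ and all edges containing it. Fix an arbitrary order of the edges.

**Procedure $\mathrm{Order}(H,w)$.** If $V=\emptyset$, return the empty ordering. Otherwise:

1. Choose a vertex $v$ of minimum weight, breaking ties by label.
2. Sample each edge $e\ni v$ with probability $p_e$, independently of everything else, including $H^*$. Let $x$ be the first sampled edge, or $x=\emptyset$ if there is none.
3. Put $w^x=w-w_v\mathbf 1_x$, which is nonnegative by the choice of $v$. Return $v$ followed by $\mathrm{Order}(H-v,w^x)$.

Each edge is sampled exactly once. So the procedure needs only $H$, $w$ and one independent copy of $H^*$, and need not know the probabilities. With a binary heap, it takes $O(k|E|+k|V|\log|V|)$ operations.

**Theorem 2.** *The random ordering $\pi=\mathrm{Order}(H,w)$ satisfies*
$$\mathbb E\,w(C_\pi)\;\le\;k\;\mathbb E\,\tau_f(H^*,w).$$
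*In particular, some fixed ordering satisfies the same bound.*

*Proof.* Write $A(H,w)=\mathbb E\,w(C_\pi)$ and $L(H,w)=\mathbb E\,\tau_f(H^*,w)$. We prove $A\le kL$ by induction on $|V|$, the empty case being trivial.

Let $v$ be the vertex chosen in step 1. Let $X$ be the first edge of $H^*$ containing $v$, or $X=\emptyset$ if there is none. Put $q_x=\Pr(X=x)$ and $r=\Pr(X\ne\emptyset)$. Step 2 chooses $x$ with probability $q_x$, independently of $H^*$.

Given this choice, $v$ belongs to $C_\pi$ with probability $r$. The set $C'=C_\pi\setminus\{v\}$ is the cover of $H^*-v$ given by the recursive ordering. Since $x$ has at most $k-1$ vertices other than $v$,
$$w(C')\le w^x(C')+(k-1)\,w_v\,\mathbf 1[x\ne\emptyset].$$
Taking expectations gives
$$A(H,w)\;\le\;k\,r\,w_v+\sum_x q_x\,A(H-v,w^x).\tag{3}$$

On the other hand, every fractional cover $F$ of $H^*$ satisfies
$$\sum_u w_uF_u\;=\;w_v\sum_{u\in X}F_u+\sum_u w^X_uF_u\;\ge\;w_v\,\mathbf 1[X\ne\emptyset]+\tau_f(H^*-v,\,w^X).$$
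Since $X$ is independent of $H^*-v$, it follows that
$$L(H,w)\;\ge\;r\,w_v+\sum_x q_x\,L(H-v,w^x).\tag{4}$$

By the induction hypothesis, the right side of (3) is at most $k$ times the right side of (4). $\blacksquare$

The analysis in [CDG, §2] also bounds each vertex separately, by $\Pr(v\in C)\le3.44\,\mathbb E F_v$. If the vertices share a random ordering, the same kind of bound holds for graphs with factor 2.

**Corollary 3.** *Fix any rule that assigns a fractional cover $F$ to each realization $H^*$. There is a distribution over orderings $\pi$, independent of $H^*$, such that $\Pr(v\in C_\pi)\le k\,\mathbb E F_v$ for every $v$.*

*Proof.* For fixed $\pi$, let $a(\pi,v)=\Pr(v\in C_\pi)-k\,\mathbb E F_v$. For every probability vector $w$, Theorem 2 gives an ordering $\pi$ with $\sum_v w_v\,a(\pi,v)\le0$. By the minimax theorem for the finite matrix $a$, some distribution over orderings has $\mathbb E_\pi\,a(\pi,v)\le0$ for all $v$. $\blacksquare$

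## 4. Remarks

**Tightness.** Take $G=K_n$ with all $p_e=1$. Every vertex cover has at least $n-1$ vertices, while $\nu\le\tau_f\le n/2$. So no algorithm, with any amount of communication, achieves a factor below 2 against $\mathbb E\,\nu$ or $\mathbb E\,\tau_f$. These are the benchmarks of the two earlier proofs. The factor $k$ in Theorem 2 is also tight: the complete $k$-uniform hypergraph has $\tau=n-k+1$ and $\tau_f\le n/k$. We do not claim that 2 is optimal against $\mathbb E\,\tau$ when preprocessing is unrestricted.

**Preprocessing time.** The model does not charge for preprocessing, and neither our Theorem 1 nor Theorem 1 of [CDG] bounds it. Their algorithm uses exact conditional expectations over all realizations. Ours minimizes over $\pi$ the explicit expression
$$\mathbb E|C_\pi|=\sum_{v}\Big(1-\prod_{uv\in E:\ u\text{ after }v}(1-p_{uv})\Big).$$
Theorem 2 gives a 2-approximation with near-linear randomized preprocessing. We leave open whether factor 2 without communication can be achieved with preprocessing that is both deterministic and polynomial-time, as the preprocessing in the $(2+\epsilon)$-approximation of [CDG] is.

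**Sources of the ideas.** The rule "join if you have a later realized neighbour" is from [CDG, §1.1.1]. The comparison with a matching exposed one vertex at a time appears there and in [B+]. Charging two cover vertices to each matching edge is the classical argument attributed to Gavril and Yannakakis. Building a solution in advance from an independent sample is the idea of boosted sampling [GPRS], where it is applied to two-stage stochastic vertex cover; see also [GKL]. The weight subtraction in Section 3 is the local-ratio step of Bar-Yehuda and Even [BE]. Our contribution is the pair of recursions (1) and (2), and their weighted forms (3) and (4).
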